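\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Odd antiholes in critical graphs]{Odd antiholes in critical graphs\\
and a conjecture of Fiujlaali and McDonald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Fiujlaali and McDonald that an odd-hole-free
$k$-critical graph of maximum degree $\Delta$ which contains an odd antihole of
length $2(\Delta-k)+7$ is equal to that antihole. The proof gives a structure
theorem for all critical subgraphs of independence number two. It follows that
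$\overline{C_7}$ is the only connected odd-hole-free graph, of any maximum
degree, that violates the Borodin--Kostochka inequality
$\chi\le\max\{\Delta-1,\omega\}$.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{$k$-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every
vertex~$v$. An \emph{odd hole} is an induced cycle of odd length at least~$5$,
and an \emph{odd antihole} of length $2m+1\ge5$ is an induced subgraph
isomorphic to the complement $\overline{C_{2m+1}}$ of a cycle. All graphs are
finite and simple. We write $\Delta$, $\omega$ and $\alpha$ for the maximum
degree, the clique number and the independence number. The \emph{join}
$H\vee H'$ is obtained from the disjoint union of $H$ and $H'$ by adding all
edges between them.

By Brooks' theorem, a connected graph that is neither complete nor an odd cycle
satisfies $\chi\le\Delta$. Borodin and Kostochka~\cite{BK} conjectured that
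$\chi\le\max\{\Delta-1,\omega\}$ whenever $\Delta\ge9$. Chen, Lan, Lin and
Zhou~\cite{CLLZ} verified this for graphs without odd holes.

\begin{thm}\label{thm:cllz}
Let $G$ be odd-hole-free with $\Delta(G)\ge9$. Then
$\chi(G)\le\max\{\Delta(G)-1,\omega(G)\}$.
\end{thm}

In this class of graphs, odd antiholes are the only possible reason for $\chi$
to exceed~$\omega$. This is the Strong Perfect Graph Theorem of Chudnovsky,
Robertson, Seymour and Thomas~\cite{CRST}.

\begin{thm}\label{thm:spgt}
A graph with $\chi>\omega$ contains an odd hole or an odd antihole.
\end{thm}

One is therefore led to ask which odd antiholes can occur in a $k$-critical
graph of maximum degree~$\Delta$. The antihole $\overline{C_{2m+1}}$ is itself
$(m+1)$-critical and $(2m-2)$-regular, so that its length equals
$2(\Delta-k)+7$. Fiujlaali and McDonald~\cite{FM} restrict the odd antiholes of
critical graphs by means of list colouring, using the theorem of Noel, Reed and
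Wu~\cite{NRW}. They conjecture that an odd-hole-free $k$-critical graph with an
odd antihole of length exactly $2(\Delta-k)+7$ has no further vertices
\cite[Conjecture~3]{FM}. Our main result contains this statement.

\begin{thm}\label{thm:main}
Let $G$ be an odd-hole-free $k$-critical graph with maximum degree~$\Delta$, and
let $H$ be an odd antihole in $G$ of length at least $2(\Delta-k)+7$. Then
$G=H$.
\end{thm}

The constant $7$ cannot be replaced by~$5$, and odd holes cannot be allowed; see
Remarks \ref{rem:sharp} and~\ref{rem:holes}. Together with
Theorem~\ref{thm:spgt}, the result removes the degree hypothesis from
Theorem~\ref{thm:cllz} at the cost of a single exception.

\begin{cor}\label{cor:bk}
Let $G$ be a connected odd-hole-free graph other than $\overline{C_7}$. Then
$\chi(G)\le\max\{\Delta(G)-1,\omega(G)\}$.
\end{cor}

We derive Theorem~\ref{thm:main} from a more general statement. It involves only
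the degrees of the vertices of~$H$, and $H$ need not be an antihole.

\begin{thm}\label{thm:join}
Let $G$ be an odd-hole-free $k$-critical graph, and let $H$ be an induced
$h$-critical subgraph with $\alpha(H)=2$. If every vertex of $H$ has at most
$k-h$ neighbours outside~$H$, then $G=H\vee K_{k-h}$.
\end{thm}

\subsection{Outline of the proof of Theorem~\ref{thm:join}}
A colouring of $G-V(H)$ with $k-1$ colours leaves a list of at least $h-1$
available colours at each vertex of~$H$. In Section~\ref{sec:lists} we show that
$H$ can be coloured from such lists unless they all coincide. Hence they
coincide for every colouring of $G-V(H)$, and this forces certain neighbours of
$H$ to be connected by Kempe chains. In Section~\ref{sec:join} we combine these
chains with the absence of odd holes. Two neighbours of $H$ of the same colour
would make the complement of $H$ bipartite, and two non-adjacent neighbours of
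different colours would lie on an odd hole. So the neighbours of $H$ form a
clique that is completely joined to~$H$.

\subsection{Related work}
The device of colouring the rest of a critical graph first and treating a
subgraph of small degree as a list colouring problem goes back to
Gallai~\cite{Gallai} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Its
application to antiholes is taken from~\cite{FM}. The property proved in
Proposition~\ref{prop:lists} was introduced for edge-critical graphs by
Stiebitz, Tuza and Voigt~\cite{STV}; Kaul and Mudrock~\cite{KM} call it strong
chromatic-choosability. The two lemmas leading to it follow the method by which
the choice number of $K_{2,\dots,2}$ is determined in~\cite{ERT}; see
also~\cite{GM}. Kempe chains have been used before to bound the chromatic number
of odd-hole-free graphs, for instance in~\cite{AKS} and~\cite{CLLZ}.

\section{List colourings of critical graphs with $\alpha\le2$}\label{sec:lists}

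\begin{nota}
A \emph{list assignment} $L$ gives each vertex $v$ of a graph a finite set
$L(v)$ of colours. An \emph{$L$-colouring} is a proper colouring in which each
vertex receives a colour from its list. For a set $W$ of vertices put
$L(W)=\bigcup_{v\in W}L(v)$. By Hall's theorem, an $L$-colouring exists if
$|L(W)|\ge|W|$ for all~$W$. A \emph{pair} will always mean a set of two
non-adjacent vertices.
\end{nota}

\begin{lem}\label{lem:singles}
Let $q\ge0$ and $s\ge2$, and let $V(H)$ be partitioned into $q$ pairs and a set
$S$ of size~$s$. If all lists have size at least $q+s-1$ and $|L(S)|\ge q+s$,
then $H$ has an $L$-colouring.
\end{lem}

\begin{proof}
We use induction on~$q$. If the two lists of one of the $q$ pairs have a colour
in common, we give this colour to both vertices, delete it from all other lists
and apply the induction hypothesis to the remaining vertices.

Otherwise we verify Hall's condition. If $W$ contains one of the pairs, then
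$|L(W)|\ge2(q+s-1)\ge2q+s\ge|W|$. If it does not, then either $|W|\le q+s-1$, or
$|W|=q+s$ and $S\subseteq W$. In both cases $|L(W)|\ge|W|$.
\end{proof}

\begin{lem}\label{lem:switch}
Let $q\ge0$, and let $V(H)$ be partitioned into $q$ pairs and three vertices
$a,b,c$, where $b$ is adjacent to neither $a$ nor~$c$. If all lists have size at
least $q+1$ and $|L(a)\cup L(c)|\ge q+2$, then $H$ has an $L$-colouring.
\end{lem}

\begin{proof}
After shrinking the lists we may assume that they all have size $q+1$ and that
$L(a)\ne L(c)$. By induction on~$q$, as in the preceding proof, we may also
assume that the two lists of each of the $q$ pairs are disjoint.

Suppose first that $L(b)$ is disjoint from $L(a)\cup L(c)$. Then
$|L(V(H))|\ge2q+3=|V(H)|$. If a proper subset $W$ of $V(H)$ contains $\{a,b\}$,
$\{b,c\}$ or one of the $q$ pairs, then $|L(W)|\ge2q+2\ge|W|$. Any other set $W$
either has at most $q+1$ elements, or has $q+2$ elements and contains $a$
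and~$c$. Thus Hall's condition holds.

By symmetry it remains to treat the case that there is a colour
$\gamma\in L(a)\cap L(b)$. Assume that $H$ has no $L$-colouring. Give the colour
$\gamma$ to $a$ and~$b$, and put $L'(v)=L(v)\setminus\{\gamma\}$ for the other
$2q+1$ vertices. Some set $W$ of these vertices satisfies $|L'(W)|<|W|$. It
contains none of the $q$ pairs, since the two reduced lists of a pair contain at
least $2q+1$ colours. Therefore $|W|\le q+1$. Since $|L'(W)|\ge q$, we must have
$|W|=q+1$ and $|L'(W)|=q$. So $W$ consists of $c$ and one vertex of each pair,
and all vertices of $W$ have the original list $L'(W)\cup\{\gamma\}$. We have
shown:
\begin{quote}
$\gamma\in L(c)$, and each of the $q$ pairs has a vertex whose list is $L(c)$.
\end{quote}
For $q=0$ this gives $L(a)=L(c)=\{\gamma\}$, a contradiction. Let $q\ge1$. As
$\gamma\in L(b)\cap L(c)$, we can exchange the roles of $a$ and $c$ and find
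that each of the pairs also has a vertex whose list is~$L(a)$. Both $L(a)$ and
$L(c)$ contain~$\gamma$, while only one of the two lists of a pair does. Again
$L(a)=L(c)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:lists}
Let $H$ be an $h$-critical graph with $\alpha(H)\le2$, and let $L$ be an
assignment of lists of size at least $h-1$. If $H$ has no $L$-colouring, then
all lists are equal and have size $h-1$.
\end{prop}

\begin{proof}
Call a partition of $V(H)$ into $h$ independent sets \emph{optimal}. Its classes
are pairs and singletons, and the optimal partitions correspond to the maximum
matchings of the complement~$\overline H$. In particular, they all have the same
number $s$ of singletons and $h-s$ of pairs. Since $H$ is critical, every vertex
is a singleton of some optimal partition. Thus $s\ge1$.

A \emph{switch} replaces two classes $\{a\}$, $\{b,c\}$ of an optimal partition
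by $\{a,b\}$, $\{c\}$, provided that $a$ and $b$ are non-adjacent. Starting from
any optimal partition, we can make any given vertex $v$ a singleton by a
sequence of switches. Indeed, let $M$ be the initial matching and $M'$ a maximum
matching that misses~$v$. If $M$ covers~$v$, then the component of $v$ in the
symmetric difference of $M$ and $M'$ is a path that starts at $v$ with an edge
of~$M$. As $M'$ is maximum, this path ends with an edge of~$M'$, at a vertex
missed by~$M$. We switch along the path, beginning at that end.

It is therefore enough to show that the singletons of an optimal partition have
a common list of size $h-1$, and that a switch does not change this list. If
$s\ge2$, the first assertion follows from Lemma~\ref{lem:singles} with $q=h-s$,
and the second holds because a switch leaves at least one singleton in place. If
$s=1$ and $h=1$, then $H$ is a single vertex with an empty list. If $s=1$ and
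$h\ge2$, then every optimal partition admits a switch. For each switch,
Lemma~\ref{lem:switch} with $q=h-2$ gives $|L(a)\cup L(c)|\le h-1$, which proves
both assertions.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $m\ge3$, and let $F$ arise from $C_{2m+1}$ by replacing each of two
consecutive vertices by two non-adjacent copies. Then $F$ has $2m+3$ vertices,
minimum degree~$2$ and a Hamilton cycle. It has no cycle of length $3$ or~$5$,
because it maps homomorphically to~$C_{2m+1}$. Hence $G=\overline F$ has
$\alpha=2$, is odd-hole-free, and is $k$-critical with $k=m+2$ and $\Delta=2m$.
It properly contains an antihole of length $2m+1=2(\Delta-k)+5$.
\end{rem}

\begin{rem}\label{rem:holes}
Let $m\ge4$ and $H=\overline{C_{2m+1}}$. Partition $V(H)$ into non-empty sets
$X_1,X_2,X_3$ of size at most $m-1$. Form $G$ by adding a clique $Q$ of size $m$
and three vertices $x_1,x_2,x_3$, where the neighbourhood of $x_i$ is
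$X_i\cup Q$. Then $\Delta=2m-1$. In an $(m+1)$-colouring the $x_i$ would all
have the same colour and leave only $m$ colours for~$H$, so there is no such
colouring. After deleting a vertex of $H$ there is one. After deleting any other
vertex, we can colour what remains of $G-V(H)$ with $m+1$ colours so that the
lists left on $H$ are not all equal, and Proposition~\ref{prop:lists} extends
this colouring. Thus $G$ is $k$-critical with $k=m+2$, and it properly contains
an antihole of length $2(\Delta-k)+7$.
\end{rem}

\section{$G=H\vee K_{k-h}$}\label{sec:join}

Let $G$ and $H$ satisfy the hypotheses of Theorem~\ref{thm:join}.

\begin{nota}
Put $p=k-h$, $R=G-V(H)$ and $F=\overline H$. Let $N$ be the set of vertices of
$R$ that have a neighbour in~$H$. A \emph{colouring of $R$} will mean a proper
colouring with colours from $\{1,\dots,k-1\}$; there is one, since $G$ is
$k$-critical. Given a colouring of $R$ and two colours $i\ne j$, we write $N_i$
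for the set of vertices of colour $i$ in~$N$, and $R_{ij}$ for the subgraph of
$R$ induced by the vertices of colours $i$ and~$j$. Exchanging $i$ and $j$ on a
component of $R_{ij}$ yields another colouring of~$R$.
\end{nota}

The graph $F$ is triangle-free because $\alpha(H)=2$. It is not bipartite.
Otherwise K\H{o}nig's theorem would give $\chi(H)=\omega(H)$, and the critical
graph $H$ would be complete.

\begin{lem}\label{lem:rigid}
In every colouring of~$R$, exactly $p$ colours occur on~$N$, and each vertex of
$H$ has exactly one neighbour in $N$ of each of these colours.
\end{lem}

\begin{proof}
For $v\in V(H)$ let $L(v)$ consist of the colours that occur on no neighbour of
$v$ in~$R$. Then $|L(v)|\ge k-1-p=h-1$, and $H$ has no $L$-colouring because
$\chi(G)=k$. By Proposition~\ref{prop:lists}, the lists are all equal and have
size $h-1$. So all vertices of $H$ see the same $p$ colours, and each of them
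has at most $p$ neighbours in~$R$.
\end{proof}

We now fix a colouring of $R$ and a colour $j$ that does not occur on~$N$. Such
a colour exists because $h\ge2$. For $x\in N$ let $X_x$ be the set of neighbours
of $x$ in~$H$. If $N_i\ne\emptyset$, then by Lemma~\ref{lem:rigid} the non-empty
sets $X_x$, $x\in N_i$, partition~$V(H)$.

\begin{defn}
For a colour $i$ occurring on~$N$, let $\Lambda_i$ be the graph on $N_i$ in
which distinct vertices $x$ and $y$ are adjacent if they are the ends of a path
in $R_{ij}$ with no interior vertex in~$N_i$.
\end{defn}

\begin{lem}\label{lem:connected}
The graph $\Lambda_i$ is connected.
\end{lem}

\begin{proof}
Suppose that a component of $R_{ij}$ contains $x\in N_i$ but not $y\in N_i$.
After exchanging the two colours on this component, the vertices of $X_x$ have a
neighbour of colour $j$ and those of $X_y$ do not. This contradicts
Lemma~\ref{lem:rigid}. So any two vertices of $N_i$ are joined by a path
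in~$R_{ij}$. Cutting this path at its vertices in $N_i$ gives a path
in~$\Lambda_i$.
\end{proof}

\begin{lem}\label{lem:linked}
Let $xy$ be an edge of~$\Lambda_i$, and let $u\in X_x$ and $v\in X_y$.
\begin{enumerate}
\item[(a)] We have $uv\in E(F)$.
\item[(b)] If $u',v'\in V(H)\setminus(X_x\cup X_y)$ and $uu',vv'\in E(F)$, then
$u'v'\in E(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a shortest path from $x$ to $y$ in $R_{ij}$ with no interior vertex
in~$N_i$. It is an induced path of~$G$. Its length is even and at least~$2$,
since its ends have the same colour. Its interior vertices have no neighbours
in~$H$, because they are not in $N_i$ and $N_j$ is empty. Moreover, $x$ is not
adjacent to $v$ and $y$ is not adjacent to~$u$, as $X_x\cap X_y=\emptyset$.

If $u$ and $v$ were adjacent in~$G$, then $P$ and the path $x,u,v,y$ would form
an odd hole. This proves~(a).

In the situation of (b), the vertices $u',u,v,v'$ form a walk in the
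triangle-free graph~$F$. Hence $u'\ne v'$, and $uv'$ and $u'v$ are edges of~$H$.
If $u'v'$ were an edge of $H$ as well, then $u,v',u',v$ would be an induced path
in~$H$. Neither $u'$ nor $v'$ is adjacent to $x$ or~$y$, so $P$ and the path
$x,u,v',u',v,y$ would form an odd hole.
\end{proof}

\begin{prop}\label{prop:one}
Every colour that occurs on $N$ occurs there exactly once. Consequently $|N|=p$,
and every vertex of $N$ is adjacent to every vertex of~$H$.
\end{prop}

\begin{proof}
Suppose that $|N_i|\ge2$. By Lemma~\ref{lem:connected} we can choose a spanning
tree $T$ of~$\Lambda_i$. The bipartition of $T$ divides the sets $X_x$,
$x\in N_i$, and hence $V(H)$, into two classes. Since $F$ is not bipartite,
there is an edge $uu'$ of $F$ with $u\in X_x$ and $u'\in X_{x'}$ such that the
distance $d$ between $x$ and $x'$ in $T$ is even. Choose it so that $d$ is
minimal.

If $d=0$ or $d=2$, then $x$ and $x'$ have a common neighbour $y$ in~$T$. By
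Lemma~\ref{lem:linked}(a), any $v\in X_y$ forms a triangle of $F$ with $u$
and~$u'$, which is impossible.

So $d\ge4$. Let $x,y,z,\dots,x'$ be the path from $x$ to $x'$ in~$T$, and pick
$v\in X_y$ and $v'\in X_z$. Lemma~\ref{lem:linked}(a), applied to the edge $yz$,
gives $vv'\in E(F)$. Neither $u'$ nor $v'$ lies in $X_x\cup X_y$, so
Lemma~\ref{lem:linked}(b), applied to the edge $xy$, gives $u'v'\in E(F)$. This
edge joins $X_{x'}$ to~$X_z$, and the distance between $x'$ and $z$ in $T$ is
$d-2$. This contradicts the choice of~$d$.

The second assertion now follows from Lemma~\ref{lem:rigid}.
\end{proof}

\begin{prop}\label{prop:clique}
The set $N$ is a clique.
\end{prop}

\begin{proof}
Suppose that $x,y\in N$ are distinct and non-adjacent. By
Proposition~\ref{prop:one} their colours $i$ and $l$ are different, and no other
vertex of $N$ lies in~$R_{il}$. Fix a vertex $v$ of~$H$; it is adjacent to both
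$x$ and~$y$.

If $x$ and $y$ lie in different components of~$R_{il}$, we exchange the two
colours on the component of~$x$. Then $v$ has two neighbours of colour~$l$,
contrary to Lemma~\ref{lem:rigid}. Otherwise let $P$ be a shortest path from $x$
to $y$ in~$R_{il}$. It is induced, its length is odd and at least~$3$, and its
interior is disjoint from~$N$. Thus $P$ and $v$ form an odd hole, which is again
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
By Propositions \ref{prop:one} and~\ref{prop:clique}, the set $V(H)\cup N$
induces the graph $H\vee K_p$, whose chromatic number is $h+p=k$. Since $G$ is
$k$-critical, it has no other vertices.
\end{proof}

\section{Results}

We can now prove Theorem~\ref{thm:main} and Corollary~\ref{cor:bk}.

\begin{thm*}
Let $G$ be an odd-hole-free $k$-critical graph with maximum degree~$\Delta$, and
let $H$ be an odd antihole in $G$ of length at least $2(\Delta-k)+7$. Then
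$G=H$.
\end{thm*}

\begin{proof}
Let $2m+1$ be the length of~$H$, so that $\Delta-k\le m-3$. The graph $H$ is
$(m+1)$-critical and $(2m-2)$-regular, and $\alpha(H)=2$. Each of its vertices
has at most
\[
\Delta-(2m-2)\le k-(m+1)
\]
neighbours outside~$H$. By Theorem~\ref{thm:join}, $G=H\vee K_p$ with
$p=k-m-1$. A vertex of $K_p$ would have degree $2m+p=k+m-1>\Delta$. Hence $p=0$.
\end{proof}

\begin{cor*}
Let $G$ be a connected odd-hole-free graph other than $\overline{C_7}$. Then
$\chi(G)\le\max\{\Delta(G)-1,\omega(G)\}$.
\end{cor*}

\begin{proof}
Put $k=\chi(G)$ and suppose that $k\ge\Delta(G)$ and $k>\omega(G)$. Let $G'$ be
a $k$-critical induced subgraph of~$G$. By Theorem~\ref{thm:spgt}, it contains
an odd antihole $\overline{C_{2m+1}}$, and $m\ge3$ because $\overline{C_5}$ is
an odd hole. Since $\Delta(G')\le k$, the theorem shows that
$G'=\overline{C_{2m+1}}$. Then $m-3=\Delta(G')-k\le0$, so $G'=\overline{C_7}$
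and $\Delta(G)\le k=4$. As $G'$ is $4$-regular and $G$ is connected, we get
$G=\overline{C_7}$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
N.~R. Aravind, T.~Karthick and C.~R. Subramanian,
\emph{Bounding $\chi$ in terms of $\omega$ and $\Delta$ for some classes of
graphs}, Discrete Math. \textbf{311} (2011), 911--920.

\bibitem{BK}
O.~V. Borodin and A.~V. Kostochka,
\emph{On an upper bound of a graph's chromatic number, depending on the graph's
degree and density}, J. Combin. Theory Ser.~B \textbf{23} (1977), 247--250.

\bibitem{CLLZ}
R.~Chen, K.~Lan, X.~Lin and Y.~Zhou,
\emph{Borodin--Kostochka conjecture holds for odd-hole-free graphs},
Graphs Combin. \textbf{40} (2024).

\bibitem{CRST}
M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas,
\emph{The strong perfect graph theorem},
Ann. of Math. (2) \textbf{164} (2006), 51--229.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor,
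\emph{Choosability in graphs}, Congr. Numer. \textbf{26} (1980), 125--157.

\bibitem{FM}
A.~Fiujlaali and J.~McDonald,
\emph{Restricting odd antiholes in critical graphs via list coloring},
preprint (2026), arXiv:2610.14241.

\bibitem{Gallai}
T.~Gallai,
\emph{Kritische Graphen~I},
Publ. Math. Inst. Hungar. Acad. Sci. \textbf{8} (1963), 165--192.

\bibitem{GM}
S.~Gravier and F.~Maffray,
\emph{Graphs whose choice number is equal to their chromatic number},
J. Graph Theory \textbf{27} (1998), 87--97.

\bibitem{KM}
H.~Kaul and J.~A. Mudrock,
\emph{Criticality, the list color function, and list coloring the Cartesian
product of graphs}, J. Comb. \textbf{12} (2021), 479--514.

\bibitem{NRW}
J.~A. Noel, B.~A. Reed and H.~Wu,
\emph{A proof of a conjecture of Ohba},
J. Graph Theory \textbf{79} (2015), 86--102.

\bibitem{STV}
M.~Stiebitz, Zs.~Tuza and M.~Voigt,
\emph{On list critical graphs},
Discrete Math. \textbf{309} (2009), 4931--4941.

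\end{thebibliography}

\end{document}
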